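\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\kk{\mathbf{k}}
\def\AAA{\mathbf{A}}
\def\BBB{\mathbf{B}}
\def\CCC{\mathbf{C}}
\def\triv{\mathbf{1}}
\def\symm{\mathfrak{S}}
\def\lrb{\mathscr{F}}
\def\qlrb{\mathscr{F}^{(q)}}
\def\der{\mathfrak{d}}
\def\Der{\mathscr{D}}
\DeclareMathOperator{\ch}{ch}

\title[Eigenspaces for the free left-regular band]{Eigenspaces for the free left-regular band\\ and its $q$-analogue: a short proof}
\author{Claude}
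\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brauner, Commins and Reiner decomposed the monoid algebras of the free left-regular band and of a $q$-analogue under the commuting actions of their symmetry groups and their invariant subalgebras. The answer describes the eigenspaces of one invariant element in terms of \emph{derangement symmetric functions}.

We give a short proof that treats both monoids at once and uses no results on random walks. Keeping only the longest terms of an eigenvector embeds each eigenspace in a \emph{transitive permutation module}, and a dimension count shows that these embeddings are isomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

The random-to-top shuffle is one of many Markov chains whose spectra were explained by Bidigare, Hanlon and Rockmore \cite{BHR} and by Brown \cite{Brown} through multiplication in a \emph{left-regular band}, a semigroup satisfying $a^2=a$ and $aba=ab$. Brauner, Commins and Reiner \cite{BCR} later took up the invariant theory of two such monoids $M$, each with a group $G$ of automorphisms:
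\begin{itemize}
\item the monoid $\lrb_n$ of injective words in $n$ letters, with $G=\symm_n$;
\item the monoid $\qlrb_n$ of flags in $\F_q^n$, with $G=GL_n(\F_q)$.
\end{itemize}
They asked and answered two questions about the monoid algebra $R:=\kk M$.

\begin{question}\label{q1}
Which algebra is $R^G$?
\end{question}

\begin{question}\label{q2}
How does $R$ decompose under the commuting actions of $R^G$ and $G$?
\end{question}

We set $q=1$ when $M=\lrb_n$, and write $[m]:=1+q+\cdots+q^{m-1}$. Let $x$ be the sum of the elements of $M$ of length one, and put
\[
E_j:=\{v\in R: x\cdot v=[j]\,v\}\qquad\text{for } j=0,1,\ldots,n.
\]
The answer to Question~\ref{q1} is as follows; Theorem~\ref{invariants} gives a version over rings.

\begin{thm}[{\cite[Thm.~1.3]{BCR}}]\label{first}
If $|G|$ is invertible in the field $\kk$, then $x$ generates $R^G$, its minimal polynomial is $\prod_{j=0}^n(X-[j])$, and $R=E_0\oplus\cdots\oplus E_n$.
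\end{thm}

Question~\ref{q2} therefore asks for the $G$-representations $E_j$. The main theorem of \cite{BCR} describes them using the Frobenius characteristic $\ch$, the induction product $*$, and the D\'esarm\'enien--Wachs derangement symmetric functions $\der_m=\ch\Der_m$, all recalled in Section~\ref{prelim}.

\begin{thm}[{\cite[Thms.~1.4, 4.11]{BCR}}]\label{main}
If $|G|$ is invertible in the field $\kk$, then for both monoids and $j=0,1,\ldots,n$,
\[
\ch E_j=\sum_{\ell=j}^n h_{n-\ell}\,h_j\,\der_{\ell-j},
\qquad\text{that is,}\qquad
E_j\cong\bigoplus_{\ell=j}^n \triv_{n-\ell}*\triv_j*\Der_{\ell-j}.
\]
\end{thm}

Our purpose is to give a simpler proof. The starting point is that the sum above collapses to $h_jh_1^{n-j}$, the characteristic of a permutation module. We prove the following statement, made precise in Theorem~\ref{precise}. It names the isomorphism, and it does not require $\kk G$ to be semisimple.

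\begin{thm}\label{new}
Suppose that $[0],[1],\ldots,[n]$ are distinct in the field $\kk$. Then discarding all terms of length less than $n$ identifies $E_j$ with the permutation module on chains $C_j\subset C_{j+1}\subset\cdots\subset C_n$, where $C_i$ is a subset of size $i$ or a subspace of dimension $i$.
\end{thm}

The proof in \cite{BCR} begins with the span of the longest elements of $M$. There it lifts nullvectors of smaller rank to eigenvectors by a construction of Wachs and a $q$-analogue of it. It then invokes multiplicity theorems of Phatarfod \cite{Phatarfod} and Brown \cite{Brown} to see that all eigenvectors have been found, and finally passes to $R$ through a filtration. Commins and Steinberg \cite{CS} have since generalized the results to geometric lattices, using Peirce decompositions, hereditary algebras and poset topology. For $q=1$, Cao, Li and Zhou \cite[Rem.~1.7]{CLZ} sketch a trace computation of the multiplicities.

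The proof here needs no eigenvector construction, no prior knowledge of multiplicities, and no induction on $n$. It has three steps. An eigenvector is determined by its terms of length $n$. For a vector in $E_j$, the coefficients of those terms depend only on the chain $C_j\subset\cdots\subset C_n$. The number of such chains, summed over $j$, is $\dim R$.

The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{defs} puts the two monoids in a common notation and proves Theorem~\ref{first}.
\item Section~\ref{prelim} recalls the symmetric functions in Theorem~\ref{main} and collapses the sum.
\item Section~\ref{answer} proves Theorems~\ref{new} and \ref{main}. The description of the random-to-top eigenspaces, from which \cite{BCR} starts, then follows as a corollary.
\end{itemize}

\section{The two monoids and the answer to Question~\ref{q1}}\label{defs}

\subsection{A common notation for $\lrb_n$ and $\qlrb_n$}

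For $M=\qlrb_n$, let $V=\F_q^n$. For $M=\lrb_n$, let $V=\{1,\ldots,n\}$, and read \emph{subspace, dimension, line, sum, zero} as \emph{subset, cardinality, singleton, union, empty set}. In both cases:
\begin{itemize}
\item a subspace of dimension $m$ contains $[m]$ lines;
\item if $Y\subset Z$ and $\dim Z=\dim Y+2$, then exactly $q+1$ subspaces lie strictly between them, and any two of these have sum $Z$.
\end{itemize}

\begin{definition}
A \emph{flag of length $\ell$}, for $0\le\ell\le n$, is a chain $\AAA=(A_1,\ldots,A_\ell)$ of subspaces of $V$ with $\dim A_i=i$. We always put $A_0:=0$. The monoid $M$ consists of all flags, with product
\[
\AAA\cdot(B_1,\ldots,B_m):=(A_1,\ldots,A_\ell,\,A_\ell+B_1,\ldots,A_\ell+B_m)^\wedge,
\]
where $\wedge$ deletes repetitions. The empty flag is the identity. Flags of length $n$ are called \emph{chambers}.
\end{definition}

When $q=1$, the injective word $(a_1,\ldots,a_\ell)$ corresponds to the flag with $A_i=\{a_1,\ldots,a_i\}$. The product then concatenates two words and keeps the first occurrence of each letter.

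Write $R_\ell$ for the span of the flags of length $\ell$, so that $R=R_0\oplus\cdots\oplus R_n$ as $\kk G$-modules.

\subsection{The invariants}

Let $x_\ell$ be the sum of all flags of length $\ell$, so $x_0=1$, $x_1=x$ and $x_{n+1}=0$. The flags of each length form one $G$-orbit, and hence $x_0,\ldots,x_n$ is a basis of $R^G$. Put
\[
f_\ell(X):=(X-[0])(X-[1])\cdots(X-[\ell-1]),\qquad f_0(X):=1.
\]

\begin{lemma}\label{falling}
Over any commutative ring $\kk$, one has $f_\ell(x)=q^{\binom{\ell}{2}}x_\ell$ for $0\le\ell\le n+1$.
\end{lemma}

\begin{proof}
Let $\AAA$ have length $\ell\le n$. For each of the $[\ell]$ lines $L\subseteq A_\ell$, one has $\AAA\cdot(L)=\AAA$. Any other line appends $W=A_\ell+L$ to $\AAA$, and each $W\supset A_\ell$ of dimension $\ell+1$ comes from $[\ell+1]-[\ell]=q^\ell$ lines. Summing over $\AAA$ and $L$ gives
\begin{equation}\label{recurrence}
x_\ell\cdot(x-[\ell])=q^\ell x_{\ell+1},
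\end{equation}
and the claim follows by induction on $\ell$.
\end{proof}

\begin{thm}[{cf.\ \cite[Thm.~2.9]{BCR}}]\label{invariants}\leavevmode
\begin{enumerate}
\item[(i)] If $q^{\binom n2}$ is invertible in the commutative ring $\kk$, then $X\mapsto x$ induces $\kk[X]/(f_{n+1})\cong R^G$.
\item[(ii)] If $[0],\ldots,[n]$ are distinct in the field $\kk$, then $x$ is diagonalizable on every $R^G$-module, with eigenvalues in this list. In particular, $R=E_0\oplus\cdots\oplus E_n$.
\end{enumerate}
Both hypotheses hold for a field in which $|G|$ is invertible.
\end{thm}

\begin{proof}
Lemma~\ref{falling} gives $f_{n+1}(x)=0$. This proves (ii) and shows that the map in (i) is well defined. That map sends the basis $f_0,\ldots,f_n$ to unit multiples of $x_0,\ldots,x_n$, which proves (i).

Finally, $|G|$ is $n!$ or $(q-1)^nq^{\binom n2}[1][2]\cdots[n]$. It is therefore divisible by $q^{\binom n2}$, and by $[j]-[i]=q^i[j-i]$ whenever $0\le i<j\le n$.
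\end{proof}

\begin{remark}
The recurrence \eqref{recurrence} is \cite[Lem.~2.5]{BCR} with the factors in the other order, which shortens the count. Multiplying on the right is also the device in B.~Steinberg's proof \cite{Steinberg} of Brown's diagonalizability theorem.
\end{remark}

\section{Preliminaries on symmetric functions}\label{prelim}

This section serves only to translate Theorem~\ref{new} into the language of Theorem~\ref{main}. In it, $\kk$ is a field in which $|G|$ is invertible.

\subsection{The Frobenius characteristic}

Let $G_m$ be $\symm_m$ or $GL_m(\F_q)$. Let $\mathcal C(G_m)$ be the $\Z$-span of the irreducible characters that occur in the permutation action of $G_m$ on chambers. These are all the irreducible characters of $\symm_m$, and the unipotent characters of $GL_m(\F_q)$. Induction from Young subgroups, respectively parabolic induction, defines a product $*$ on $\bigoplus_m\mathcal C(G_m)$.

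Classically, there is a ring isomorphism $\ch$ from this ring onto the ring of symmetric functions. It takes the irreducible characters to the Schur functions $s_\lambda$, and the trivial character $\triv_m$ of $G_m$ to the complete homogeneous function $h_m$; see \cite[\S7.18]{Stanley} and \cite[Ch.~4]{GR}. For the general linear groups it is written $\ch_q$ in \cite{BCR}. In particular, if $P$ is the Young or parabolic subgroup of $G$ with block sizes $(j,1,\ldots,1)$, then
\begin{equation}\label{perm}
\ch\kk[G/P]=\ch(\triv_j*\triv_1*\cdots*\triv_1)=h_jh_1^{n-j}.
\end{equation}

In positive characteristic, $\ch$ is applied to Brauer characters. Since $|G|$ is invertible, these are ordinary characters and they determine $\kk G$-modules up to isomorphism. A permutation module has its usual character. See \cite[\S\S15.5, 18]{Serre}.

\subsection{Derangement symmetric functions}

The \emph{first ascent} $a(Q)$ of a standard Young tableau $Q$ is the largest $a\ge0$ such that $1,\ldots,a$ all appear in its first column. Writing $\lambda(Q)$ for the shape of $Q$, set
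\[
\der_m:=\sum_{Q:\ |Q|=m,\ a(Q)\text{ even}}s_{\lambda(Q)}.
\]
The \emph{derangement representation} $\Der_m$ is the $\kk G_m$-module with $\ch\Der_m=\der_m$.

The next identity is due to D\'esarm\'enien and Wachs \cite{DW}; see also Reiner and Webb \cite[\S2]{RW}. It is one of the equivalent definitions of $\der_m$ listed in \cite[Prop.~3.1]{BCR}. We include a proof for completeness.

\begin{prop}\label{collapse}
For $m\ge0$, one has $\sum_{i=0}^m h_{m-i}\,\der_i=h_1^m$.
\end{prop}

\begin{proof}
Let $e_k=s_{(1^k)}$. By Pieri's rule, $e_kh_1^{m-k}$ is the sum of $s_{\lambda(Q)}$ over the standard tableaux of size $m$ with $a(Q)\ge k$. The sum $\sum_{k=0}^a(-1)^k$ is $1$ for even $a$ and $0$ for odd $a$, so $\der_m=\sum_{k=0}^m(-1)^ke_kh_1^{m-k}$. In other words,
\[
\sum_{m\ge0}\der_mt^m=\Big(\sum_{k\ge0}(-1)^ke_kt^k\Big)\Big(\sum_{m\ge0}h_1^mt^m\Big).
\]
Now multiply by $\sum_k h_kt^k$, which is the reciprocal of the first factor on the right.
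\end{proof}

\section{The answer to Question~\ref{q2}}\label{answer}

From here on, $\kk$ is a field in which $[0],[1],\ldots,[n]$ are distinct. If $n\ge2$, then $q=[2]-[1]$ is nonzero in $\kk$. Let
\[
\pi:R\longrightarrow R_n
\]
be the $G$-equivariant linear map that fixes each chamber and kills all shorter flags. It does not in general commute with $x$.

\subsection{Raising the length}

Multiplying a flag by a line either preserves its length or raises it by one. For a flag $\BBB$ of length $m<n$, the part of $x\cdot\BBB$ of length $m+1$ is
\[
u(\BBB):=\sum_{\text{lines }L\not\subseteq B_m}(L,\,L+B_1,\ldots,L+B_m).
\]

\begin{lemma}\label{injective}
For $0\le m<n$, the linear map $u:R_m\to R_{m+1}$ is injective.
\end{lemma}

For words this is immediate, since deleting the first letter of any term of $u(\BBB)$ recovers $\BBB$. The following proof covers both monoids. It appends the new step at the end of the flag, and then moves it to the front by invertible operators.

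\begin{proof}
For $0\le i\le m$, define $u_i:R_m\to R_{m+1}$ by
\[
u_i(\BBB):=\sum_{\substack{\dim W=i+1\\ B_i\subset W\not\subseteq B_m}}
(B_1,\ldots,B_i,\,W,\,W+B_{i+1},\ldots,W+B_m).
\]
Thus $u_0=u$. The map $u_m$ sends a flag to the sum of its one-step extensions. These sums are nonempty and have disjoint supports, so $u_m$ is injective.

For $1\le i\le m$, let $T_i$ send a flag $\AAA$ of length $m+1$ to the sum of the $q$ flags that differ from it exactly in $A_i$. The matrix of $T_i+1$ on $R_{m+1}$ is block diagonal, with all-ones blocks of size $q+1$. Hence $(T_i+1)^2=(q+1)(T_i+1)$, that is,
\[
T_i\,(T_i-q+1)=q.
\]
Here $n>m\ge1$, so $q\ne0$ and $T_i$ is invertible.

Applying $T_i$ to the term of $u_i(\BBB)$ indexed by $W$ replaces $B_i$ by each other subspace $W'$ strictly between $B_{i-1}$ and $W$. Then $W=W'+B_i$, and so $W'\not\subseteq B_m$. Conversely, each $i$-dimensional $W'$ with $B_{i-1}\subset W'\not\subseteq B_m$ arises exactly once, from $W=W'+B_i$. Since $W+B_k=W'+B_k$ for $k\ge i$, this shows that $T_iu_i=u_{i-1}$. Therefore $u=T_1T_2\cdots T_m\,u_m$ is injective.
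\end{proof}

\begin{remark}
The $T_i$ are Iwahori's generators of the Hecke algebra \cite{Iwahori}. Sums of products of consecutive $T_i$ give the $q$-random-to-top element studied by Lusztig \cite{Lusztig} and by Axelrod-Freed, Brauner, Chiang, Commins and Lang \cite{ABCCL}, who relate it to the action of $x$ on chambers. The factorization of $u$ is the analogous calculation for shorter flags.
\end{remark}

\subsection{The eigenspaces as permutation modules}

\begin{definition}
For $0\le j\le n$, the \emph{$j$-tail} of a chamber $\CCC$ is the chain $(C_j,C_{j+1},\ldots,C_n)$. Let $N_j\subseteq R_n$ consist of the vectors in which chambers with the same $j$-tail have the same coefficient.
\end{definition}

The space $N_j$ has one basis vector for each $j$-tail, namely the sum of the chambers with that tail. The group $G$ permutes this basis transitively, and $N_j\cong\kk[G/P]$ with $P$ as in \eqref{perm}.

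Let $\perp$ denote the complement of a subset, or the orthogonal of a subspace under the standard bilinear form. Then $(C_j,\ldots,C_n)\mapsto(C_{n-1}^\perp,\ldots,C_j^\perp)$ is a bijection from $j$-tails to flags of length $n-j$. Hence
\begin{equation}\label{count}
\dim N_j=\dim R_{n-j}.
\end{equation}

\begin{thm}\label{precise}
For $j=0,1,\ldots,n$, the map $\pi$ restricts to a $\kk G$-module isomorphism $E_j\to N_j$.
\end{thm}

\begin{proof}
\emph{Step 1: $\pi$ is injective on $E_j$.} Write a nonzero $v\in E_j$ as $v_0+\cdots+v_m$, with $v_i\in R_i$ and $v_m\ne0$. If $m<n$, then comparing terms of length $m+1$ in $x\cdot v=[j]v$ gives $u(v_m)=0$, contrary to Lemma~\ref{injective}. So $m=n$ and $\pi(v)\ne0$.

\emph{Step 2: $\pi(E_j)\subseteq N_j$.} The element $f_j(x)=q^{\binom j2}x_j$ acts on $E_j$ by the nonzero scalar $f_j([j])$, so $E_j\subseteq x_jR$. It therefore suffices to show that $\pi(x_j\cdot\BBB)\in N_j$ for every flag $\BBB=(B_1,\ldots,B_m)$.

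A chamber $\CCC$ can equal $\AAA\cdot\BBB$ with $\AAA$ of length $j$ only if $\AAA=(C_1,\ldots,C_j)$. Its coefficient in $x_j\cdot\BBB$ is therefore $1$ if
\[
(C_j,\,C_j+B_1,\ldots,C_j+B_m)^\wedge=(C_j,C_{j+1},\ldots,C_n),
\]
and $0$ otherwise. This condition involves only the $j$-tail of $\CCC$.

\emph{Step 3: counting.} By Theorem~\ref{invariants}(ii), Steps 1 and 2, and \eqref{count},
\[
\dim R=\sum_{j=0}^n\dim E_j\le\sum_{j=0}^n\dim N_j=\sum_{j=0}^n\dim R_{n-j}=\dim R.
\]
So every injection $E_j\to N_j$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $|G|$ is invertible, $[0],\ldots,[n]$ are distinct by Theorem~\ref{invariants}. Theorem~\ref{precise}, equation \eqref{perm} and Proposition~\ref{collapse} with $m=n-j$ now give
\[
\ch E_j=\ch N_j=h_jh_1^{n-j}=\sum_{\ell=j}^n h_{n-\ell}\,h_j\,\der_{\ell-j}.
\]
The module isomorphism follows because $\ch$ is multiplicative and characters determine modules.
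\end{proof}

\subsection{The chamber space, and examples}

Nothing in this subsection is needed for the proofs above. We first run the filtration argument of \cite[\S4.2]{BCR} in reverse. This recovers \cite[Thm.~4.2]{BCR}, whose case $q=1$ is attributed there to Uyemura-Reyes, and with it the multiplicities of Phatarfod and Brown. It also realizes $\Der_n$ over $\kk$, as the kernel of $x$ on $R_n$.

\begin{cor}\label{chambers}
If $|G|$ is invertible in $\kk$, then for $0\le j\le n$ the $[j]$-eigenspace of $x$ on $R_n$ has characteristic $h_j\,\der_{n-j}$.
\end{cor}

\begin{proof}
Fix $j$. For $\ell\le n$, let $c_\ell$ be the characteristic of the $[j]$-eigenspace on the span of the chambers of an $\ell$-dimensional space. By Theorem~\ref{invariants}(ii), $c_\ell=0$ for $\ell<j$.

The subspaces $R_{\ge\ell}:=R_\ell\oplus\cdots\oplus R_n$ are stable under $x$ and $G$. The quotient $R_{\ge\ell}/R_{\ge\ell+1}$ is the direct sum, over $\ell$-dimensional subspaces $U$, of the spans of the chambers of $U$. Lines outside $U$ kill the summand for $U$, so $x$ acts on it as the sum of the lines in $U$. The group $G$ permutes the summands transitively, and the stabilizer of $U$ acts on its summand through $G_\ell$. Hence the $[j]$-eigenspace of this quotient has characteristic $c_\ell h_{n-\ell}$.

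As $x$ is diagonalizable, it follows that $\ch E_j=\sum_{\ell=j}^n h_{n-\ell}\,c_\ell$. Comparison with Theorem~\ref{main} gives $c_n=h_j\der_{n-j}$ by induction on $n\ge j$.
\end{proof}

\begin{example}
For $M=\lrb_n$, the isomorphism in Theorem~\ref{precise} has a simple inverse. Take an injective word $\mathbf a=(a_1,\ldots,a_{n-j})$. Let $U$ be the set of the $j$ missing letters, let $\sigma_U$ be the sum of all orderings of $U$, and put
\[
v_{\mathbf a}:=\sigma_U\cdot\big((a_1)-1\big)\cdots\big((a_{n-j})-1\big).
\]
Each letter $i\notin U$ kills $v_{\mathbf a}$, because $(i)\cdot r\cdot((i)-1)=0$ for all $r\in R$. For $i\in U$, the product $(i)\cdot\sigma_U$ is $j$ times the sum of the orderings that begin with $i$. Hence $x\cdot v_{\mathbf a}=j\,v_{\mathbf a}$. The vectors $\pi(v_{\mathbf a})=\sigma_U\cdot\mathbf a$ form the permutation basis of $N_j$, so the $v_{\mathbf a}$ form an eigenbasis of $\kk\lrb_n$ that is permuted by $\symm_n$.

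Left multiplication by $\sigma_U$ is the operator of Wachs used in \cite[\S4.1]{BCR}. Products of complementary idempotents $1-(i)$ are familiar from the construction of primitive idempotents in \cite{BBBS}.
\end{example}

\begin{example}
Let $n=2$, with either monoid. For each of the $q+1$ lines $L$, one has $x\cdot(L)=(L)+x_2-(L,V)$ and $x\cdot(L,V)=x_2$. The table lists the eigenvectors that $\pi$ sends to the permutation basis of $N_j$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||c|c|c|}\hline
j&\text{basis of }E_j&\text{image under }\pi&\ch E_j\\\hline\hline
0&(L,V)-q^{-1}(x-1)&(L,V)&h_1^2\\\hline
1&(L,V)-(L)&(L,V)&h_1^2\\\hline
2&x_2&x_2&h_2\\\hline
\end{array}
\]
\end{example}

\end{document}
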